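\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{question}[subsection]{Question}

\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fM{\mathfrak{M}}
\newcommand\Mbar{\overline{\cM}_{g,n}}
\newcommand\Kbar{\overline{\cK}_{g,n}}
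\newcommand\Xtw{\cX^{\mathrm{tw}}_{g,n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\title{Regular models of moduli of level curves via twisted stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Niles described the closure of the modular curve $Y_1(N)$ in a stack of twisted stable maps, and identified it with the Katz--Mazur regular model. We give a moduli description of the corresponding closure for every genus $g$ and every $N$. In higher genus it is no longer normal. Our main result is that, for $N$ squarefree with prime factors at least $2g$, the moduli space of curves with a point of order $N$ on the Jacobian nevertheless has a regular model over $\ZZ$ which is proper and representable over $\Mbar$, with normal crossings boundary. Over the locus of smooth curves we give a modular regular model for every squarefree $N$.
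\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a finite group $G$, twisted stable maps to $\cB G$ compactify the moduli of curves with a $G$-torsor, and the compactification is smooth over $\ZZ[1/|G|]$ (\cite{ACV}). The construction of \cite{AOV} gives a stack $\Kbar(\cB\mu_N)$ of rigidified twisted stable maps which is proper over all of $\ZZ$, but whose components meet in characteristics dividing $N$. Niles proved two theorems about this stack for $(g,n)=(1,1)$: the closure of $\cY_1(N)$ classifies Drinfeld structures on twisted curves, and it is isomorphic to the Katz--Mazur model $\cX_1(N)$ (\cite[Theorems 1.1 and 1.2]{Nil}). In particular the closure is regular, and it is proper and representable over $\overline{\cM}_{1,1}$. The appendix of \cite{Nil} leaves higher genus open.

This paper treats cyclic level structures in arbitrary genus. Fix $g\geq1$ and $n\geq 0$ with $2g-2+n>0$. Let $\cY_{g,n}(N)$ be the stack over $\ZZ[1/N]$ of smooth $n$-pointed curves of genus $g$ with a point of exact order $N$ on the Jacobian. In Definition \ref{structure} we introduce $[\Gamma_1(N)]$-structures on twisted curves of any genus, and a stack $\Xtw(N)$ classifying them.

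\begin{theorem}\label{first}
For every $N$, the stack $\Xtw(N)$ is the schematic closure of $\cY_{g,n}(N)$ in $\Kbar(\cB\mu_N)$. It is proper, flat and Cohen--Macaulay over $\ZZ$, and the locus of smooth curves is dense in it after any base change. For $(g,n)=(1,1)$ it is the stack of \cite[Theorem 1.1]{Nil}.
\end{theorem}

This is a short deduction from the theory of primitive elements of Kottwitz and Wake \cite{KW}. As they point out, models of this kind fail to be normal in higher dimension. So the regularity in Niles's second theorem has to be recovered by a modification. This is our main result.

\begin{theorem}\label{main}
Suppose that $N$ is squarefree and that every prime factor of $N$ is at least $2g$. There is a regular Deligne--Mumford stack $\cR$, flat over $\ZZ$, with a proper and representable morphism $\cR\to\Mbar$, such that $\cR$ contains $\cY_{g,n}(N)$ as the complement of a normal crossings divisor.
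\end{theorem}

Thus $\cR$ resolves the singularities of the normalization of $\Mbar$ in $\cY_{g,n}(N)$. For $g\geq2$ this normalization has dimension at least $4$, beyond the range of \cite{CP}. Here ``representable'' means representable by algebraic spaces. Over the locus of smooth curves no bound on the primes is needed:

\begin{theorem}\label{open}
Let $N$ be squarefree. The stack over $\ZZ$ classifying smooth $n$-pointed curves of genus $g$, with a finite locally free subgroup scheme of order $N$ of the Jacobian and a generator of it in the sense of \cite[\S1.10]{KM}, is regular. It is proper and representable over $\cM_{g,n}$.
\end{theorem}

Theorems \ref{first} and \ref{open} are proved in \S\ref{closure}. The proof of Theorem \ref{main} has three steps. In \S\ref{covers} we construct an auxiliary log regular stack of cyclic covers. It has large $p$-groups as stabilizers in characteristic $p$, so its coarse space has wild quotient singularities. Dealing with these is the main point, and occupies \S\ref{wild}. We show that the wild automorphisms act, to first order, through independent logarithmic vector fields. It follows that the singularities are also quotients of regular schemes by \emph{diagonalizable} group schemes. In \S\ref{regular} we resolve them by toric methods.

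The auxiliary stack is a logarithmic version of the proper stack of stable $p$-torsors of Abramovich and Romagny \cite{AR}, which builds on work of Raynaud, Henrio and Sa\"idi. Its deformation theory is a local-global argument in the spirit of \cite{Wew}. The closest recent works are Hippold's logarithmic Hurwitz spaces of degree $p$ covers \cite{Hip} and Temkin's log smooth model of $X(p)$ \cite{Tem}. Lemma \ref{free} is a version for several automorphisms of a criterion of Kir\'aly and L\"utkebohmert \cite{KL}. Lemma \ref{torify} is a case of torification (\cite{AdJ}, \cite{AKMW}, \cite{AT}).

We do not prove Theorem \ref{main} for all $N$, and we do not treat full level structures. The appendix says where the hypotheses enter.

\section{Review of twisted curves and group schemes of order $p$}

\subsection*{Log regularity}
Log structures and their fiber products are fine and saturated. A \emph{log modification} is a proper, representable, surjective, log \'etale monomorphism of log stacks. We use the following facts (\cite{Kat}, \cite{Niz}, \cite[\S3]{IT}).
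\begin{itemize}
\item[(L1)] A scheme log smooth over a log regular scheme is log regular. A log regular scheme is normal, and the locus where its log structure is trivial is dense. Its log structure consists of the functions invertible on that locus.
\item[(L2)] The normalized blowup of a monomial ideal on a log regular scheme is log regular, with the same charts as the corresponding toric blowup.
\item[(L3)] A log regular Deligne--Mumford stack of finite type over $\ZZ$ has a regular log modification whose boundary is a normal crossings divisor $D_1+\dots+D_k$ with each $D_i$ regular.
\end{itemize}
For (L3), apply a toroidal resolution functorial for \'etale morphisms, and then a barycentric subdivision.

\subsection*{Twisted curves}
Markings of twisted curves are always non-stacky. Near a node of index $r$, a twisted curve $\cC/S$ has the form $[U/\mu_r]$, where $U$ is a strict henselization of $\xi\xi'=t$ and $\mu_r$ acts with weights $(1,-1)$. By \cite[Appendix A]{AOV}, the stack $\fM$ of $n$-marked twisted curves of genus $g$ is smooth over $\ZZ$, and the parameters $t$ define a relative normal crossings divisor on it. Moreover, a twisted curve amounts to its coarse curve $C$ together with these roots $t$ of the smoothing parameters of $C$, taken in the canonical log structure. In particular, an automorphism of $\cC$ which is trivial on $C$ and on the canonical log structure of the base is trivial.

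Fix a prime $p$, and let $B$ be $\Spec\ZZ$ with the log structure defined by $p$. Give $\fM$ the log structure defined by its boundary and by $p$, so that it is log smooth over $B$. A \emph{log twisted curve} is a log morphism $S\to\fM$. At a geometric point of $S$, each node $e$ has a length $\delta_e\in\overline M_S$. We write $\pi\in\overline M_S$ for the class of $p$.

A \emph{piecewise linear function} $\beta$ on $\cC$ is a section of $\overline M_\cC$, where the markings carry no log structure. Concretely, it assigns an element $\beta_v\in\overline M_S$ to each component $v$ of each geometric fiber, compatibly with generization. Along a node $e$ from $v$ to $w$ we require $\beta_w-\beta_v=s\delta_e$ for an integer $s$, the \emph{outgoing slope}. Such a function determines a line bundle with section $(\cO(\beta),\mu)$, additively in $\beta$. On the smooth part of $v$ this pair is pulled back from $S$, with $\mu$ a function $m_v$ of class $\beta_v$. Near a node of outgoing slope $s\geq 0$ we have $\mu=m_v\xi^s$, where $\xi$ is the coordinate on the branch $v$.

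\subsection*{Group schemes of order $p$}
Let $\cS$ be the stack of triples $(\cL,\mu,a)$, where $\cL$ is a line bundle, $\mu\in\Gamma(\cL)$, $a\in\Gamma(\cL^{1-p})$ and $a\mu^{p-1}=p$. It is regular. Trivialize $\cL$ and put
\[
\psi(T)=\frac{(1+\mu T)^p-1}{\mu^p}=T^p+a\sum_{i=1}^{p-1}\frac1p\binom pi\mu^{i-1}T^i .
\]
Then $\cO[\partial]/(\psi(\partial))$ is a Hopf algebra, with comultiplication $\partial\mapsto\partial\otimes1+1\otimes\partial+\mu\,\partial\otimes\partial$. Let $\cG$ be the group scheme of order $p$ whose algebra of distributions this is. An action of $\cG$ on an algebra is a linear operator $\partial$ with
\[
\psi(\partial)=0,\qquad \partial(bc)=\partial(b)c+\sigma(b)\partial(c),\qquad\text{where }\sigma=1+\mu\partial .
\]
The element $\sigma$ defines a homomorphism $\ZZ/(p)\to\cG$. It is an isomorphism where $\mu$ is invertible, and zero where $\mu=0$. This construction identifies $\cS$ with the stack of group schemes of order $p$ with a generator (\cite{TO}, \cite[Appendix A]{AR}).

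Over a field $k$ in which $\mu=0$, the group $\cG$ is infinitesimal and $\partial$ is a derivation. An action then makes $\Spec k[z]/(z^p)$ a torsor exactly when $\partial z$ is a unit, since this says that the orbit map is a closed immersion.

\subsection*{Lifting torsors}

\begin{lemma}\label{lift}
Let $S\subset S'$ be a square-zero extension of local Artin schemes with algebraically closed residue field. Let $\cC'/S'$ be a twisted curve, with restriction $\cC/S$. Let $\cH$ be a finite flat group scheme over $\cC'$ which, on each component of the smooth locus, is pulled back from $S'$. Let $Y\to\cC$ be an $\cH$-torsor whose closed fiber is generically reduced. Then $Y$ lifts to a torsor over a curve obtained by regluing $\cC'$ along an open subset of its smooth unmarked locus, by an $S'$-automorphism which is trivial over $S$.
\end{lemma}

\begin{proof}
Choose a dense affine open $U_2\subset\cC'$ in the smooth unmarked locus, over which $Y$ is smooth over $S$. Let $U_1$ be the complement in $\cC'$ of one point in each component of $U_2$. Both $U_i$ are tame with affine coarse space, so quasi-coherent sheaves on them have no higher cohomology.

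The torsor lifts to each $U_i$. Indeed, the regular representation gives a smooth representable morphism $\cB\cH\to\cB\mathrm{GL}(\cO_\cH)$. The obstruction to lifting the associated vector bundle lies in an $H^2$, and the obstruction to lifting its reduction to $\cH$ lies in an $H^1$.

On a connected component $U_{12}$ of $U_1\cap U_2$, the group $\cH$ comes from a group $H$ over $S'$. The two lifts give morphisms $g_1,g_2\colon U_{12}\to\cB H$ which agree over $S$. They are smooth, because the torsors are smooth over $S'$. As $U_{12}$ is affine, there is an automorphism $\phi$ of $U_{12}$, trivial over $S$, and an isomorphism $g_1\cong g_2\phi$ extending the given one. Reglue by $\phi$.
\end{proof}

\section{Moduli of curves in $\Kbar(\cB\mu_N)$}\label{closure}

\subsection*{Closure of $\cY_{g,n}(N)$}
For a twisted curve $\cC/S$, the group space $\Pic_{\cC/S}$ is smooth, with semiabelian identity component (\cite[\S2]{AOV}). So multiplication by a positive integer is flat and locally quasi-finite on it. The open and closed substack of $\Kbar(\cB\mu_N)$ where the markings are non-stacky classifies pairs $(\cC,\phi)$, where $\cC$ is a twisted stable curve and $\phi\colon\ZZ/(N)\to\Pic_{\cC/S}$ is a homomorphism whose associated $\mu_N$-torsor is representable. It is open in the universal $\Pic[N]$ over $\fM$, and proper over $\ZZ$ (\cite[\S3]{Nil}).

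Put $H=\Pic_{\cC/S}[p]$. A torsion line bundle has degree zero on each component, so it is trivial on a geometric fiber exactly when it has a nonzero section there. By semicontinuity, the zero section of $H$ is closed. Following \cite{KW}, let $H^\times\subset H$ be defined by the annihilator of the ideal of the zero section. Its points are called \emph{non-null}.

\begin{definition}\label{structure}
A pair $(\cC,\phi)$ as above is a \emph{$[\Gamma_1(N)]$-structure} if $\phi(N/p)$ is a non-null section of $\Pic_{\cC/S}[p]$ for every prime $p\mid N$. We write $\Xtw(N)$ for the stack of these.
\end{definition}

\begin{proof}[Proof of \ref{first}]
For a finite locally free commutative group scheme, the annihilator of the augmentation ideal is a direct summand of rank one of the coordinate ring, and commutes with base change (\cite[\S\S2--3]{KW}). Over a strictly henselian base, the component of $H$ containing the zero section is a finite flat subgroup, open and closed in $H$. Its complement lies in $H^\times$. Hence $H^\times$ is flat over $S$ and commutes with base change. Where $p$ is invertible, it is the complement of the zero section.

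So $\Xtw(N)$ is a closed substack, and over smooth curves and $\ZZ[1/N]$ it equals $\cY_{g,n}(N)$. The morphism $\Pic[N]\to\prod_{p\mid N}\Pic[p]$ is flat. Therefore $\Xtw(N)$ is flat and locally quasi-finite over the smooth stack $\fM$. This gives flatness, the Cohen--Macaulay property and both density assertions. The stack of \cite{Nil} is also flat and closed, with the same generic fiber, so the two agree for $(g,n)=(1,1)$.
\end{proof}

\subsection*{A regular model over $\cM_{g,n}$}

\begin{proof}[Proof of \ref{open}]
The subgroups form a closed subscheme of a Hilbert scheme, and the generators form a finite scheme over it. This gives properness and representability. The stack is the fiber product over $\cM_{g,n}$ of the stacks for the primes $p\mid N$, and each of these is \'etale over $\cM_{g,n}$ away from $p$. So we may assume $N=p$. It suffices to show that the morphism to $\cS$ is smooth.

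Over a local Artin base with algebraically closed residue field, every homomorphism $\cG\to\Pic_{C/S}$ comes from a torsor on $C$ under the Cartier dual of $\cG$ (\cite[6.2.1]{Ray}). It is a closed immersion exactly when the torsor is nontrivial on the closed fiber. A nontrivial torsor under $\mu_p$ or $\alpha_p$ on a smooth curve is generically nontrivial, so it is generically the spectrum of a field. An \'etale torsor is reduced as well. Lemma \ref{lift} now gives the infinitesimal lifting criterion.
\end{proof}

\section{Moduli of logarithmic $p$-covers}\label{covers}

In this section $p$ is any prime.

\begin{definition}
A \emph{depth function} on a log twisted curve $\cC/S$ is a piecewise linear function $\beta$ which vanishes on some component of each fiber and satisfies $\pi-(p-1)\beta_v\in\overline M_S$ for all $v$. It determines a morphism $\cC\to\cS$, and so a group scheme $\cG$ over $\cC$.

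Let $\cD_p$ be the stack over log $B$-schemes of triples $(\cC,\beta,Y)$, where $f\colon Y\to\cC$ is a $\cG$-torsor such that:
\begin{itemize}
\item $Y/S$ is a non-stacky connected nodal curve of genus $p(g-1)+1$;
\item the preimage $E$ of the markings is \'etale over $S$, and $(Y,E)$ is stable.
\end{itemize}
\end{definition}

Where $p$ is invertible we have $\beta=0$. There $\cD_p$ is the stack of connected twisted $\ZZ/(p)$-covers unramified at the markings, which is proper and log \'etale over $\Mbar$ (\cite{ACV}).

\subsection*{Local structure}

\begin{lemma}\label{node}
Let $y\in Y$ lie over a node $[U/\mu_r]$ of $\cC$. Near $y$ we can write $Y_U=Y\times_\cC U$ as $w^r=\epsilon$ with $\epsilon\in\cO_Y^\times$, and
\[
\xi=wx,\qquad\xi'=w^{-1}x',
\]
where $x,x'$ are coordinates of a node of $Y$ with $xx'=t$. We have $r=p$ if $\sigma$ fixes $y$, and $r=1$ otherwise. If $\mu$ vanishes at $y$, then $\partial x$ is a unit multiple of $x$.
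\end{lemma}

\begin{proof}
As $Y_U\to Y$ is a $\mu_r$-torsor, it has such an equation, and $x=\xi/w$ and $x'=w\xi'$ descend to $Y$. On the geometric fiber, flatness gives $\mathrm{Ann}(x)=(x')$ and $\mathrm{Ann}(x')=(x)$. Neither element is a unit. So $y$ is a node with minimal primes $(x)$ and $(x')$, and $x,x'$ are coordinates.

The part over $y$ of the closed fiber of $Y_U\to U$ is thus $k[w]/(w^r-\epsilon(y))$. The whole fiber has length $p$, and $\sigma$ permutes its points transitively. This gives $r$. If $\mu$ vanishes at $y$, then $\partial w$ is a unit, and we use $0=\partial(wx)=\partial(w)x+\sigma(w)\partial x$.
\end{proof}

Consider an object over a geometric log point, and a component $v$ with $\beta_v\neq0$. The cover $Y_v\to C_v$ is radicial. So $Y_v$ has the same geometric genus $g_v$ as $C_v$, and is smooth over the smooth locus. After trivializing $\cO(\beta_v)$, the operator $\partial$ is a vector field $\partial_v$ on $Y_v$ with no zeros or poles on the smooth locus. At a branch with coordinate $x$ and outgoing slope $s$, Lemma \ref{node} gives
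\begin{equation}\label{field}
\partial_v=(\text{unit})\cdot x^{s}\cdot x\frac{d}{dx}.
\end{equation}

\begin{lemma}\label{slopes}
Every slope of $\beta$ has absolute value at most $2g-1$. If $\kappa_1,\kappa_2,\dots$ are the absolute slopes at the nodes joining $\{\beta\neq0\}$ to $\{\beta=0\}$, then $\sum(\kappa_i-1)\leq2g-2$.
\end{lemma}

\begin{proof}
Applying a local homomorphism $\overline M_S\to\mathbb N$, we may assume that $\beta$ has integer values. By \eqref{field}, $\sum(1+s)=2-2g_v$, the sum being over the branches on $v$. Let $b>0$, and add these equations over a connected component $K$ of the subcurve $\{\beta\geq b\}$. The internal slopes cancel, and we get
\[
\sum_{e\text{ leaving }K}(\kappa_e-1)=2p_a(K)-2,
\]
where $\kappa_e\geq1$ is the absolute slope. Both claims follow, since $\sum_Kp_a(K)\leq g$.
\end{proof}

\subsection*{The stack of covers}

\begin{proposition}\label{stack}
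$\cD_p$ is represented by a proper Deligne--Mumford stack with a log structure, log smooth over $B$. The log structure is trivial exactly where $\cC$ is smooth and $p$ is invertible.
\end{proposition}

We prove this in Lemmas \ref{finitetype}--\ref{valuative}.

\begin{lemma}\label{finitetype}
$\cD_p$ is represented by a log algebraic stack of finite type, log smooth over $B$, with trivial locus as stated.
\end{lemma}

\begin{proof}
First consider the stack $\cT$ of pairs $(\cC,\beta)$. Work on a smooth chart of $\fM$ over which all dual graphs are compatibly contractions of one graph. Prescribing the slopes on this graph, and a vertex where $\beta=0$, defines an open subfunctor. These subfunctors cover $\cT$.

Each is obtained by base change from $S\mapsto\mathrm{Hom}(Q,\Gamma(S,\overline M_S))$. Here $Q$ is the fine saturated monoid generated by the $\delta_e$, $\pi$, $\beta_v$ and $\pi-(p-1)\beta_v$, subject to the prescribed relations. That functor is represented by the log \'etale stack $[\Spec\ZZ[Q]/\Spec\ZZ[Q^{\mathrm{gp}}]]$ (\cite[\S5]{Ols}). So $\cT$ is algebraic and log \'etale over $\fM$, and $\overline M_\cT^{\mathrm{gp}}$ is generated by the $\delta_e$ and $\pi$. This identifies the trivial locus.

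The morphisms $f\colon Y\to\cC$ are stable maps of fixed genus and degree. They form a stack of finite type over $\cT$ by \cite[4.3]{AOV}. Given a finite flat $f$, the operator $\partial$ is a section of a vector bundle on $\cC$, subject to closed and open conditions. So $\cD_p\to\cT$ is strict and of finite type. Stability of $Y$ bounds the number of components of $\cC$, and Lemmas \ref{node} and \ref{slopes} bound the indices and slopes. Hence $\cD_p$ is of finite type.

Along a strict square-zero extension of local Artin log schemes, $(\cC,\beta)$ lifts because $\cT$ is log smooth. Lemma \ref{lift} then lifts $Y$, after a regluing which does not affect the nodes or the values of $\beta$. The conditions on $Y$ are open, so $\cD_p$ is log smooth.
\end{proof}

\begin{lemma}
$\cD_p$ is Deligne--Mumford.
\end{lemma}

\begin{proof}
An infinitesimal automorphism of a geometric point is trivial on the stable curve $(Y,E)$. It is then trivial on $C$, since $\cO_C\to f_*\cO_Y$ is injective. By Lemma \ref{node}, the smoothing parameters of $\cC$ are canonically those of $Y$. So the automorphism fixes them in the log structure, and is trivial on $\cC$. These parameters and $p$ generate the group of the log structure modulo units, so it is trivial on the log structure too.
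\end{proof}

By (L1) the trivial locus is dense. So separatedness and properness may be tested on discrete valuation rings $R$ whose generic point lies in that locus. We give $\Spec R$ the log structure of its closed point, and need only consider residue characteristic $p$. By the stable reduction theorem, the next lemma completes the proof of \ref{stack}.

\begin{lemma}\label{valuative}
Suppose that the generic cover has a stable model $(Y,E)$ over $R$. Then it extends to an object of $\cD_p(R)$, uniquely up to unique isomorphism.
\end{lemma}

\begin{proof}
The automorphism $\sigma$ extends to $Y$. It acts freely on $E$ and on the generic fiber, and nontrivially on the closed fiber. Put $C=Y/\langle\sigma\rangle$. Where $\sigma$ acts freely we take $\cC=C$ and $\beta=0$. We work in the strict henselization at a fixed point $y$.

If $y$ is smooth, with coordinate $x$, then $C$ is smooth with coordinate the norm of $x$. Put $U=C$ and $z=x$. The element $\sigma z-z$ has no zeros on the generic fiber, so it is a unit multiple of some $\mu\in R$.

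Suppose $y$ is a node $xx'=t$. If $\sigma$ exchanged the branches, say $\sigma x=ux'$, the equation $x=ux'$ would give fixed points on the generic fiber. So $\sigma x=ux$ and $\sigma x'=u^{-1}x'$ for a unit $u$. The norms of $x$ and $x'$ are $X=\epsilon x^p$ and $X'=\epsilon^{-1}x'^p$, with $\epsilon$ a unit. Let $Y_U$ be given by $w^p=\epsilon$, with $\sigma w=w/u$, and map it to $U=\{\xi\xi'=t\}$ by $\xi=wx$, $\xi'=x'/w$. This map is finite and $\sigma$-invariant. Its closed fiber has length $p$ and its generic degree is at least $p$, so it is flat of degree $p$. Hence $C$ is the normal surface $XX'=t^p$. We take $\cC=[U/\mu_p]$ and put $z=w$. As $u-1$ has no zeros on the generic fiber, it is a unit multiple of $cx^s$ or of $cx'^s$, with $c\in R$. So $\sigma z-z$ is a unit multiple of $\mu=c\xi^s$ or $c\xi'^s$.

These root constructions define a twisted curve $\cC$ and a morphism $Y\to\cC$. The elements $\mu$ define a piecewise linear function $\beta$, which records the order of the fixed scheme of $\sigma$ along each component. It vanishes on some component.

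In both cases $\cO_{Y_U}=\cO_U[z]$. Its different is generated by $\prod_{i=1}^{p-1}(z-\sigma^iz)$, hence by $\mu^{p-1}$. So $a=\mathrm{Tr}(\mu^{1-p})=p/\mu^{p-1}$ lies in $\cO_U$, and $\beta$ is a depth function. The operator $\partial=(\sigma-1)/\mu$ preserves $\cO_U[z]$ and defines an action of $\cG$. Since $\partial z$ is a unit, $Y_U$ is a torsor.

For uniqueness, take any extension. Its $(Y,E,\sigma)$ is the stable model, and $C=Y/\langle\sigma\rangle$ by normality. Lemma \ref{node} determines $\cC$. The map $Y\to\cC$ is determined by its generic fiber, since $Y$ is normal and $\cC$ is separated. Finally $\sigma$ determines $\beta$ and $\partial$.
\end{proof}

\section{The wild automorphisms}\label{wild}

From now on $N$ is as in Theorem \ref{main}, and $p\mid N$. By Lemma \ref{slopes}, all slopes are less than $p$ in absolute value.

\subsection*{Automorphisms over a log point}
Stabilizing $C$ gives a morphism $\cD_p\to\Mbar$. It is a log morphism by (L1).

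\begin{lemma}\label{inertia}
Consider an automorphism of an object of $\cD_p$ over a fixed geometric log point. If it is trivial on the stabilization of $C$, then it is trivial on $\cC$. It is therefore a section of $\cG$, and is determined by one element of $\ZZ/(p)$ for each connected component of $\{\beta=0\}$.
\end{lemma}

\begin{proof}
It suffices to show that the induced automorphism $\phi$ of $C$ is trivial. The last assertion then holds because $\cC$ is reduced and $\cG$ is infinitesimal where $\mu=0$. We may assume that the characteristic is $p$, since otherwise $C$ is stable.

Call a smooth rational component with one node and no marking a \emph{leaf}. By stability, the curve above a leaf has positive genus. So $\beta=0$ on the leaf, and the cover is $y^p-y=F(z)$ for a polynomial $F$ of degree $\kappa\geq2$ prime to $p$. By Lemma \ref{node}, the ramification break $\kappa$ is the slope at the node. Lemma \ref{slopes} shows that $\kappa<p$ and that there are fewer than $p$ leaves.

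Suppose $\phi$ is nontrivial on a component $C_v$ but trivial on an adjacent component. Then $C_v$ is contracted by stabilization, so it is a projective line. As $\phi$ preserves the smoothing parameter of the common node, it acts trivially on the tangent line of $C_v$ there. So it is a translation, and that node is its only fixed point on $C_v$.

A point of $C_v$ leading to a marking or to an uncontracted component is fixed. Hence $C_v$ has no marking, and each of its other nodes leads to a tree containing a leaf. These nodes come in orbits of size $p$, so there are none, and $C_v$ is a leaf. But for $c\neq0$ the polynomial $F(z+c)-F(z)$ has degree $\kappa-1$, which is positive and prime to $p$. So no nontrivial translation preserves the torsor, a contradiction.
\end{proof}

\subsection*{A regular stack and a torus bundle over it}
Give $\Spec\ZZ[\zeta_p]$ the log structure defined by $\zeta_p-1$. It is log \'etale over $B$, and $\mathbb F_p^\times$ acts freely on its points with values in any nonempty log scheme. The same group acts on $\cD_p$ through its action on $\cG$. Put
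\[
\cV_p=[(\cD_p\times_B\Spec\ZZ[\zeta_p])/\mathbb F_p^\times],
\]
using the action which preserves the $\mu_p$-torsor obtained from $Y$ by $1\mapsto\zeta_p$.

Take the fiber product of the $\cV_p$, for $p\mid N$, over $\Mbar$. It is a proper Deligne--Mumford stack. It is log regular, since each $\cV_p$ is log regular and is log \'etale over $\Mbar$ away from $p$. Its trivial locus is a $\mu_N$-gerbe over $\cY_{g,n}(N)$.

We make two log modifications. First we pass to the subfunctor on which the values of each depth function are totally ordered at every point. Locally this is the log blowup of the ideals $(m_v,m_w)$. Then we apply (L3). We obtain a regular stack $\cV$ with boundary $D_1+\dots+D_k$.

Let $V\to\cV$ be the $\mathbb G_m^k$-torsor of trivializations of the $\cO(D_i)$. On $V$, the divisor $D_i$ has a canonical equation $t_i$. Let $W$ be the relative coarse space of $V\to\Mbar$ (\cite[3.1]{AOV}).

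\begin{proposition}\label{key}
The morphism $V\to W$ is flat. Consequently $W$ is regular, and the $t_i$ vanishing at a point of $W$ are part of a regular system of parameters there.
\end{proposition}

The proof uses the following criterion.

\begin{lemma}\label{free}
Let $(O,\fm)$ be a local domain with perfect residue field $k$ of characteristic $p$. Let $\Gamma$ be generated by commuting automorphisms $\gamma_1,\dots,\gamma_d$ with $\gamma_i^p=1$. Let $m_i\in\fm$ be nonzero $\Gamma$-invariant elements with $(\gamma_i-1)O\subset m_iO$. Suppose the operators $\nabla_i=(\gamma_i-1)/m_i$ induce linearly independent derivations $O\to k$. Then $O$ is free over $O^\Gamma$.
\end{lemma}

\begin{proof}
Choose $x_j\in\fm$ with $\nabla_ix_j\equiv\delta_{ij}$ modulo $\fm$. The $\nabla_i$ commute, are $O^\Gamma$-linear, and are derivations modulo $(m_1,\dots,m_d)$. For multi-indices $a,b\in[0,p-1]^d$ with $|a|\leq|b|$, we therefore have $\nabla^ax^b\equiv a!\,\delta_{ab}$ modulo $\fm$. So the matrix $(\nabla^ax^b)$ is invertible over $O$.

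It follows that the $p^d$ monomials $x^b$ are linearly independent over the fixed field of $\Gamma$. As $|\Gamma|\leq p^d$, they form a basis of the fraction field of $O$. Write $h\in O$ as $\sum c_bx^b$ and apply the $\nabla^a$. This shows that the $c_b$ lie in $O$, hence in $O^\Gamma$.
\end{proof}

\begin{proof}[Proof of \ref{key}]
The second assertion follows from the first, by faithfully flat descent of regularity for $W$ and its strata.

Let $(O,\fm,k)$ be the strict henselization of $V$ at a closed point, and $\Gamma$ the stabilizer relative to $\Mbar$. We must show that $O$ is flat over $O^\Gamma$. The group $\Gamma$ fixes the chart $(t_i)$, so it consists of automorphisms over a fixed log point. Thus Lemma \ref{inertia} describes it. The constant sections of the groups $\cG$ extend over $O$, and so act trivially on $O$. If the characteristic does not divide $N$, there are no other automorphisms.

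Assume then that $k$ has characteristic $p\mid N$. Let $(\cC,\beta,Y)$ be the object of $\cD_p$ over $O$, and $Y_0$ the closed fiber of $Y$. The group $\Gamma$ acts on $Y$ compatibly with its action on $O$. The values of $\beta$ on the closed fiber are totally ordered. We call them \emph{levels}, and write $t^b$ for the monomial in the $t_i$ of class $b$.

\emph{Step 1: generators.} A \emph{basin} $A$ consists of a level $b>0$ and a connected component of the subcurve $\{\beta<b\}$. Put $m_A=t^b$. Cover the closed fiber by two open sets: the complement $U_A$ of $A$, and the complement $U'_A$ of the other connected components of $\{\beta<b\}$. On their intersection $m_A$ divides $\mu$.

So over any Artin quotient of $O/(m_A)$ there is a section of $\cG$ which is trivial on $U_A$ and equals $\sigma$ on $U'_A$. Let $\gamma_A\in\Gamma$ be its restriction to the closed fiber. The existence of these extensions shows that $\gamma_A$ acts trivially on $O/(m_A)$. It also shows that, on the formal completion of $Y$,
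\begin{equation}\label{congruence}
\gamma_A\equiv1\ \text{ over }U_A,\qquad\gamma_A\equiv\sigma\ \text{ over }U'_A\qquad\pmod{m_A}.
\end{equation}

For each level $b>0$, and each connected component of $\{\beta\leq b\}$ containing basins of level $b$, discard one of those basins. The $\gamma_A$ of the remaining basins, together with the constant sections, generate $\Gamma$. Indeed, by descending induction on $b$ the group they generate contains every $\gamma_A$. The basins of the lowest positive level are the components of $\{\beta=0\}$.

Let $\nabla_A\colon O\to k$ be induced by $(\gamma_A-1)/m_A$. Suppose
\[
\sum_Ac_A\nabla_A=0,\qquad c_A\in k,
\]
with $c_A=0$ for the discarded basins. By Lemma \ref{free} it suffices to show that every $c_A$ is zero.

\emph{Step 2: vector fields.} By \eqref{congruence}, the operators
\[
\theta_A=(\gamma_A-1)/m_A\ \text{ over }U_A,\qquad\theta'_A=(\sigma^{-1}\gamma_A-1)/m_A\ \text{ over }U'_A
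\]
induce derivations $\cO_Y\to\cO_{Y_0}$ extending $\nabla_A$. They are tangent to $E$.

They are also \emph{balanced} at each node, meaning that they send $x$ to $\alpha x$ and $x'$ to $-\alpha x'$ for some function $\alpha$. To see this, choose the coordinates so that $xx'$ is a monomial in the $t_i$. The automorphism in question fixes $xx'$, so it sends $x$ to $ux$ and $x'$ to $u^{-1}x'$ for a unit $u$. Modulo $m_A$, the element $u-1$ kills both $x$ and $x'$, and is therefore zero.

On a component $v$ of positive level, normalize $\partial_v=(\sigma-1)/t^{\beta_v}$. If $A$ has level $b\leq\beta_v$, then on $v$ the difference $\theta_A-\theta'_A$ is $\partial_v$ when $b=\beta_v$, and zero when $b<\beta_v$.

For every component $v$ put
\[
\eta_v=\sum_{A\not\ni v}c_A\theta_A+\sum_{A\ni v}c_A\theta'_A .
\]
This derivation kills $O$. So it is a vector field on $Y_v$, regular away from the nodes and vanishing at the markings.

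Let $e$ be a node joining $v$ to $w$, with $\beta_v\geq\beta_w$. Every basin containing $v$ contains $w$. Hence the sum defining $\eta_w$ makes sense near $e$, where it is a balanced vector field. Its restriction to the branch $v$ is
\begin{equation}\label{jump}
\eta_v-c_e\partial_v .
\end{equation}
Here $c_e=0$ if $\beta_v=\beta_w$, and otherwise $c_e=c_A$ for the basin $A$ of level $\beta_v$ containing $w$.

\emph{Step 3: vanishing.} If $\beta_w=0$, then $\eta_w$ is regular and vanishes at all special points. By stability, $\eta_w=0$.

If $\beta_v>0$, write $\eta_v=h_v\partial_v$. The function $h_v$ is regular away from the nodes. Consider a branch on $v$ of outgoing slope $s$, and write the balanced field at that node as $\alpha\,x\,d/dx$. By \eqref{field} and \eqref{jump}, there are a unit $u$ and a constant $c$ with
\begin{equation}\label{h}
\partial_v=ux^s\cdot x\frac d{dx},\qquad h_v=c+u^{-1}\alpha x^{-s}.
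\end{equation}
Here $c=c_e$ if $s<0$, and $c=0$ otherwise. So $\partial_vh_v$ is regular at the node, with value $-s\alpha(0)$.

On the other branch both $s$ and $\alpha(0)$ change sign. Thus the functions $\partial_vh_v$ glue to a regular function on the subcurve $\{\beta>0\}$, which is locally constant. Each connected component of this subcurve meets $\{\beta=0\}$, and at such a node $\alpha(0)=0$. Hence $\partial_vh_v=0$, and $h_v$ is a $p$-th power.

By \eqref{h} and Lemma \ref{slopes}, the poles of $h_v$ have order at most $2g-1<p$. So $h_v$ is constant. By \eqref{h} again, $h_v=c_A$ for every basin $A$ of level $\beta_v$ adjacent to $v$. Also $h_v=h_w$ for adjacent components of the same positive level, since there $\partial_v$ and $\partial_w$ come from one balanced vector field.

It follows that the $c_A$ are equal for all basins of level $b$ in one connected component of $\{\beta\leq b\}$. One of these basins was discarded, so they all vanish.
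\end{proof}

\section{Construction of the regular model}\label{regular}

Let $\rho\colon\cV\to X$ be the relative coarse space of $\cV\to\Mbar$. Then $X$ is normal, flat over $\ZZ$, and proper and representable over $\Mbar$. It contains $\cY_{g,n}(N)$ as the complement of the image of the boundary. Fix a common multiple $m$ of the orders of the stabilizers of $\cV$. For $a\in[0,m-1]^k$ put
\[
\cI_a=\rho_*\cO_\cV\Big(-\sum a_iD_i\Big)\subset\cO_X .
\]

\begin{lemma}\label{slice}
The strict henselization of $X$ at a closed point is the degree zero part $A_0$ of a regular local ring $A$ graded by an abelian group $\Xi$ killed by $m$. The ring $A$ is finite over $A_0$, with the same residue field. It has a homogeneous regular system of parameters consisting of the $t_i$ vanishing at the point, and further elements $z_1,\dots,z_l$. The degrees of these $t_i$ generate $\Xi$, and $\cI_aA_0=A_0\cap t^aA$.
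\end{lemma}

\begin{proof}
We have $W=\Spec_X\bigoplus_{a\in\ZZ^k}\rho_*\cO(\sum a_iD_i)$. Let $R$ be the resulting graded ring over the strict henselization $R_0$. It is regular by Proposition \ref{key}. The reduced closed fiber of $\Spec R$ is a single orbit of $\mathbb G_m^k$, and homogeneous elements not vanishing on it are units. The degrees of these units form a lattice $L$. Taking norms of local generators of the $\cO(D_i)$ shows that $L\supset m\ZZ^k$.

Choose homogeneous units $u_1,\dots,u_k$ whose degrees are a basis of $L$. Put $A=R/(u_1-1,\dots,u_k-1)$ and $\Xi=\ZZ^k/L$. Then $A_0=R_0$, and $A$ is finite and local with the same residue field. The $u_j$ are coordinates on the orbit, so $\Spec A$ is transversal to it. Thus $A$ is regular, and the $t_i$ vanishing on the orbit remain part of a regular system of parameters. The other $t_i$ have degree in $L$, which gives the claim about $\Xi$. Finally $\cI_aR_0=t^aR_{-a}$.
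\end{proof}

\begin{lemma}\label{torify}
Let $X'$ be the normalized blowup of $X$ along $\prod_a\cI_a$. Then $X'$ is log regular for the log structure defined by the complement of $\cY_{g,n}(N)$.
\end{lemma}

\begin{proof}
Use the description in Lemma \ref{slice}. By Nakayama's lemma, $A$ is spanned over $A_0$ by monomials in the parameters $t_i,z_j$. Let $Q$ be the monoid of monomials of degree zero. Its nontrivial elements generate the maximal ideal of $A_0$, and its rank is $\dim A_0$. So $Q\to A_0$ is a log regular chart. Its boundary includes the divisors $z_j=0$, and we must show that these can be dropped after blowing up.

The dual cone of $Q$ is the orthant of nonnegative weights $\nu$ on the parameters. For $\chi\in\Xi$, let $o_\chi(\nu)$ be the least weight of a monomial of degree $\chi$. The ideal $\cI_a$ is generated by $t^a$ times the monomials of degree $-\deg t^a$, and every degree arises in this way. By (L2), $X'$ corresponds to the coarsest subdivision on which all $o_\chi$ are linear. A maximal cone has the form
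\[
\tau=\{\nu\geq0:\ \nu(q_\chi)=o_\chi(\nu)\text{ for all }\chi\}
\]
for certain monomials $q_\chi$ of degree $\chi$. Let $Q_\tau\subset Q^{\mathrm{gp}}$ be its dual monoid.

Let $e_j$ be the weight dual to $z_j$. Every degree contains a monomial in the $t_i$ alone, so all $o_\chi$ vanish on the face spanned by the $e_j$. This face is therefore not subdivided. So the rays other than the $e_j$ are exactly those whose divisors lie over the complement of $\cY_{g,n}(N)$.

Suppose $e_j\in\tau$. Then no $q_\chi$ involves $z_j$. Put $f_j=z_j/q_{\deg z_j}\in Q_\tau$, and for $\nu\in\tau$ put $\nu'=\nu-\nu(f_j)e_j$. The $\nu'$-weight of a monomial is the $\nu$-weight of the monomial obtained by substituting $q_{\deg z_j}$ for $z_j$. This substitution preserves degrees and fixes each $q_\chi$. Hence $\nu'\in\tau$.

For $q\in Q_\tau$ we have $\nu(q/f_j^{e_j(q)})=\nu'(q)\geq0$, so $q$ is divisible by $f_j^{e_j(q)}$. It follows that
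\[
Q_\tau=Q'\oplus\bigoplus_{e_j\in\tau}\mathbb Nf_j,
\]
where $Q'$ consists of the elements killed by these $e_j$. Removing a free summand from a log regular chart leaves a log regular chart. The boundary of the chart $Q'$ is the union of the divisors of the other rays, as required.
\end{proof}

\begin{proof}[Proof of \ref{main}]
The ideals $\cI_a$ are trivial on $\cY_{g,n}(N)$. So $X'$ contains this stack as a dense open substack, and is proper and representable over $\Mbar$. By Lemma \ref{torify} we may apply (L3) to $X'$. The result is the required stack $\cR$.
\end{proof}

\appendix
\section{A note on the remaining levels}

The squarefree hypothesis is used in Lemma \ref{lift}. A cover of degree $p$ becomes a generically smooth torsor, so its local lifts can be matched by changing coordinates on the curve. For covers of degree $p^2$ a torsor structure need not exist. The same difficulty affects the full level structures discussed in \cite[Appendix]{Nil}.

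The bound $p\geq2g$ is used only in Lemma \ref{inertia} and in Step 3 of Proposition \ref{key}. For smaller $p$ the function $h_v$ may be a nonconstant $p$-th power, and whether this happens depends on special linear series on $Y_v$. We do not know how to resolve the singularities along these loci.

\begin{question}
Does the conclusion of Theorem \ref{main} hold for every $N$?
\end{question}

\end{document}
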